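\documentclass{article}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\proof}{\emph{Proof.~}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\wK}{\widehat{K}}
\newcommand{\wL}{\widehat{L}}

\begin{document}

\title{Automatic continuity for compact generalized polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the topology of a finite-dimensional compact connected generalized polygon is determined by its incidence relation, unless the parameters of the polygon are $(2,2)$, $(4,4)$ or $(8,8)$. In particular, every automorphism of a compact connected quadrangle whose point and line spaces have different finite dimensions is continuous. The same conclusion holds for every compact polygon which maps onto a finite one. No homogeneity or differentiability is assumed.
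\end{abstract}

\section{Introduction}

Compact generalized polygons are the irreducible compact spherical buildings of rank two. They occur at infinity of symmetric spaces and of locally finite affine buildings, but they also include a large supply of projective planes and quadrangles with little or no symmetry. The polygons defined over $\mathbb{C}$ have discontinuous automorphisms, induced by field automorphisms. Whether any other compact polygon has one is an old question in the case of projective planes (see~\cite{SBG} for background), and it can be asked for all polygons.

We give a negative answer for two classes. The first consists of connected polygons. Their \emph{parameters} $(m,m')$ are the dimensions of the point rows and of the line pencils.

\begin{Theorem}\label{thm:1}
Let $\Delta$ be a finite-dimensional compact connected generalized polygon whose parameters are not $(2,2)$, $(4,4)$ or $(8,8)$. Then every abstract isomorphism from $\Delta$ onto a compact generalized polygon is a homeomorphism.
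\end{Theorem}

This covers all finite-dimensional compact connected quadrangles with $m \neq m'$. Among these are the infinitely many non-Moufang quadrangles coming from Clifford algebras (\cite{FKM}, \cite{Tho}). The second result makes no assumption on the topology.

\begin{Theorem}\label{thm:2}
Let $\Delta$ be a compact generalized polygon which admits an epimorphism, not assumed to be continuous, onto a finite generalized polygon. Then every abstract isomorphism from $\Delta$ onto a compact generalized polygon is a homeomorphism.
\end{Theorem}

For Moufang polygons the question was answered by T.~Grundh\"ofer, L.~Kramer, H.~Van Maldeghem and R.~Weiss: the compact topology is unique except in the complex cases (\cite[Thm.~1.2]{GKVW}). For projective planes with parameters $(1,1)$, continuity is classical (\cite[\S 32]{SBG}). For the boundaries of locally finite affine buildings, which map onto the finite residues of special vertices, continuity of isomorphisms between two such boundaries follows from the rigidity theorem of K.~Struyve (\cite[Main Result 2]{Str}). The results known to us for arbitrary compact polygons are conditional. They assume that the map is already continuous on a point row and on a line pencil, for example (\cite[2.3.1]{Kra}, see also~\cite{BK}).

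The pair $(2,2)$ has to be excluded from Main Result~\ref{thm:1}, because of the complex plane, quadrangle and hexagon. We do not settle the question for the non-Moufang polygons with one of the three excluded pairs of parameters. In particular it remains open for projective planes of dimension $4$, $8$ and $16$, where we only obtain the restrictions in Remark~\ref{rem:left}. Main Result~\ref{thm:2} does not exhaust the disconnected case either (compare~\cite{Gru}).

\section{Note about the proof}

Both results come down to comparing two compact topologies on one polygon. The comparison is made through maps and sets defined by incidence, as these are continuous, respectively closed, for both topologies at once.

The main step for connected polygons is Proposition~\ref{prop:cont}: the topologies agree as soon as a single non-trivial continuum for the first is bounded for the second. For the field $\mathbb{C}$ this is a theorem of R.~Kallman and F.~Simmons~\cite{KS}, see also~\cite{BJJ}. Their arguments use sums of continua in a vector space. In a polygon there is no group structure, and we use an interpolation on cubes instead. If $m \neq m'$, the required continuum is supplied by the theorem of Hurewicz on maps which lower dimension.

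For Main Result~\ref{thm:2} we play off two independent topologies against each other, in the manner of F.~K.~Schmidt~\cite{Sch}, by means of an infinite chain of substitutions as in the work of R.~Dudley~\cite{Dud}. The finite quotient enters by passing to a power which acts trivially on it, a device also used in~\cite[Prop.~5.4]{Str}.

\section{Generalized polygons}

This section contains the incidence geometry which we need. It is standard, see~\cite[Chapter 1]{Kra} and~\cite{GKK}.

\subsection{Definitions}

A \emph{generalized $n$-gon} ($n \geq 3$) is a bipartite graph $\Delta$ of diameter $n$ and girth $2n$ in which every vertex has at least three neighbours. The two types of vertices are called points and lines. The set $\Delta(x)$ of neighbours of a vertex $x$ is a \emph{panel}, so a panel is a point row or a line pencil. Vertices at distance $n$ are \emph{opposite}, and a cycle of length $2n$ is an \emph{apartment}. A path without backtracking of length at most $n$ is a geodesic and lies in an apartment.

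If $d(x,y) = n-1$, there is a unique geodesic from $x$ to $y$. The neighbour of $y$ on it is denoted by $\proj_y(x)$. We use this notation for vertices at distance $n-1$ only.

If $x$ and $y$ are opposite, then $\proj_y$ restricts to a bijection $[y,x] : \Delta(x) \to \Delta(y)$ with inverse $[x,y]$. Compositions of such maps are \emph{projectivities}, and we write $[z,y,x]$ for $[z,y][y,x]$. Any two panels of the same type are related by a projectivity, and so are any two panels if $n$ is odd (\cite[\S 1.6]{Kra}).

We call a map \emph{intrinsic} if it is given by one formula, built from variables, constants and the operation $\proj$, which is meaningful at every element of its domain. Projectivities are intrinsic, and so are compositions of intrinsic maps.

\subsection{Addition and multiplication}\label{section:ops}

Let $(x_0, \dots, x_{2n-1})$ be an apartment. Put $\wK = \Delta(x_0)$ and $\wL = \Delta(x_{n-1})$. In $\wK$ we write $0 = x_1$ and $\infty = x_{2n-1}$, and in $\wL$ we write $0 = x_{n-2}$ and $\infty = x_n$. Choose a third element $1$ in each of the two panels, and a vertex $e \in \Delta(x_{2n-1}) \setminus \{x_0, x_{2n-2}\}$. We refer to these data as a \emph{frame}, and put $K = \wK \setminus \{\infty\}$ and $L = \wL \setminus \{\infty\}$.

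Any panel, with any three distinct elements as $0$, $1$ and $\infty$, occurs as the $\wK$ of some frame and as the $\wL$ of another. Every panel is related by a projectivity to $\wK$ or to $\wL$.

\begin{lemma}\label{lemma:ops}
There are intrinsic maps with the following properties.
\begin{itemize}
\item[(i)] A multiplication $(x,y) \mapsto x \bullet y \in \wK$, defined for all $(x,y) \in \wK \times \wL$ other than $(\infty,0)$ and $(0,\infty)$. Whenever they are defined, $x \bullet 0 = 0$, $x \bullet 1 = x$ and $x \bullet \infty = \infty$. For $y \neq 0,\infty$ the map $R_y : x \mapsto x \bullet y$ is a projectivity fixing $0$ and $\infty$.
\item[(ii)] An addition and a subtraction $\wK \times K \to \wK$. For $y \in K$ the maps $x \mapsto x+y$ and $x \mapsto x-y$ are mutually inverse projectivities fixing $\infty$, and $0+y = y$.
\end{itemize}
\end{lemma}
\proof
(i) Every $y \in \wL \setminus \{0,\infty\}$ is opposite both $x_0$ and $x_{2n-2}$, and $[x_{2n-2},y,x_0]$ maps $x_1$ to $x_{2n-3}$ and fixes $x_{2n-1}$. With $1 \in \wL$, put $x' = [x_{2n-2},1,x_0](x)$ and
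\[ x \bullet y = \proj_{x_0}(\proj_y(x')). \]
The claims for $y \neq 0,\infty$ follow. If $y = 0$ and $x \neq \infty$, then $\proj_y(x')$ is a neighbour of $x_{n-2}$ other than $x_{n-3}$. It has distance $n-1$ from $x_0$, and $x \bullet y = x_1$. If $y = \infty$ and $x \neq 0$, then $x' \neq x_{2n-3}$. So $d(x',y) = n-1$ and $\proj_y(x') = x_{n+1}$, whence $x \bullet y = x_{2n-1}$.

(ii) For $y \in K$ the vertex $b_y = \proj_{x_n}(y)$ is opposite $x_{2n-1}$. Hence $a_y = \proj_{b_y}(e)$ is defined, and it is opposite both $x_0$ and $x_{2n-2}$. The projectivity $\pi_y = [x_0,a_y,x_{2n-2}]$ fixes $x_{2n-1}$, and it maps $x_{2n-3}$ via $b_y$ to $y$. Put $x+y = \pi_y \pi_0^{-1}(x)$ and $x-y = \pi_0\pi_y^{-1}(x)$.
\qed

In particular the projectivities of a panel act transitively on it. We will also use the intrinsic map
\[ p : \wL \to \wK, \quad y \mapsto 1 \bullet y, \]
which satisfies $p^{-1}(0) = \{0\}$ and $p^{-1}(\infty) = \{\infty\}$. Renumbering the apartment by $i \mapsto n-1-i$ interchanges $\wK$ and $\wL$. This gives an intrinsic map $p' : \wK \to \wL$ with the same two properties.

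\subsection{Epimorphisms}

An \emph{epimorphism} is a surjective map $x \mapsto \bar{x}$ from a generalized $n$-gon $\Delta$ to a generalized $n$-gon $\bar\Delta$ which preserves adjacency.

\begin{lemma}\label{lemma:epi}
If $d(\bar{x},\bar{y}) = n-1$, then $d(x,y) = n-1$ and $\proj_y(x)$ is mapped to $\proj_{\bar{y}}(\bar{x})$. Every frame of $\bar\Delta$ is the image of a frame of $\Delta$.
\end{lemma}
\proof
An epimorphism does not increase distances and preserves their parity, so $d(x,y) = n-1$. The geodesic from $x$ to $y$ must then map onto the geodesic from $\bar{x}$ to $\bar{y}$.

Every neighbour of $\bar{y}$ is of the form $\proj_{\bar{y}}(\bar{x})$, so it lifts to a neighbour of $y$. Given a frame of $\bar\Delta$, we can therefore lift the path $(\bar{x}_{2n-1}, \bar{x}_0, \dots, \bar{x}_n)$. The geodesic from $x_n$ to $x_{2n-1}$ closes it up to an apartment with the right image. Finally lift the three remaining vertices of the frame.
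\qed

\section{Compact polygons}

In this section we recall the topological background and prove a criterion for two topologies to coincide.

\subsection{Definitions}

A \emph{compact topology} on $\Delta$ is a compact Hausdorff topology on its vertex set for which the set of points, the set of lines and the adjacency relation are closed. A \emph{compact polygon} is a generalized polygon with such a topology. The topology is always metrizable (\cite[Prop.~6.14]{GKVW}).

The pairs of vertices which are joined by a walk of a given length form a closed set. Hence the opposite pairs form an open set, and so do the pairs at distance $n-1$. The map which assigns to a pair at distance $n-1$ its geodesic has a closed graph, so it is continuous. Consequently \emph{intrinsic maps are continuous for every compact topology}.

If $\Delta$ is infinite, then no panel has an isolated point. Indeed, some panel is infinite, and it has no isolated points because it is compact and homogeneous. By the properties of $p$ and $p'$, the element $0$ is isolated in $\wK$ if and only if it is isolated in $\wL$.

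\subsection{Connected polygons}

A compact polygon is \emph{connected} and \emph{finite-dimensional} if its panels are connected and of finite covering dimension. The basic facts on these polygons are due to L\"owen, Grundh\"ofer, Knarr and Kramer. We refer to~\cite[Chapters 2 and 3]{Kra} for them, see also~\cite{Low}, \cite{GK} and~\cite{Kna}.

\begin{thm}\label{thm:known}
Let $\Delta$ be a finite-dimensional compact connected polygon with parameters $(m,m')$.
\begin{itemize}
\item[(i)] A panel of dimension $k$ is an absolute neighbourhood retract which is homotopy equivalent to $\mathbb{S}^k$, and the complement of each of its elements is contractible. If $k=1$, the panel is a circle.
\item[(ii)] If $m = m'$, then $m \in \{1,2,4,8\}$.
\end{itemize}
\end{thm}

\subsection{Pairs of topologies}

Let $\sigma$ and $\tau$ be two compact topologies on an infinite polygon $\Delta$. We say that a subset of a panel is \emph{$\tau$-bounded} if it is not $\tau$-dense in that panel.

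\begin{lemma}\label{lemma:crit}
If some panel has a non-empty $\sigma$-open subset which is $\tau$-bounded, then $\sigma = \tau$.
\end{lemma}
\proof
Let $U$ be such a subset and $\overline{U}$ its $\tau$-closure. Choose a frame with $0 \in U$ and $\overline{U} \subset K$. Let $V$ be a $\tau$-neighbourhood of $0$ in $\wK$. As $\overline{U}$ is $\tau$-compact and $\overline{U} \bullet 0 = \{0\}$, there is a $y \in L \setminus \{0\}$ with $\overline{U} \bullet y \subset V$. Then $R_y(U)$ is a $\sigma$-neighbourhood of $0$ contained in $V$. So the identity map $(\wK,\sigma) \to (\wK,\tau)$ is continuous at $0$. By transitivity of the projectivities it is continuous everywhere, and by compactness $\sigma$ and $\tau$ agree on $\wK$.

Now let $W$ be an open neighbourhood of $0$ in $\wK$ whose closure does not contain $\infty$. Then $p^{-1}(W)$ is a non-empty $\sigma$-open and $\tau$-bounded subset of $\wL$. By the first paragraph the topologies agree on $\wL$ too, and hence on all panels.

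The last step uses the coordinates of~\cite[\S 1.7]{Kra}. Take any apartment, and let $O$ be the $\sigma$-open set of vertices opposite $x_{2n-1}$. For $w \in O$ let $(x_0 = w_0, w_1, \dots, w_{n-1} = w)$ be the geodesic from $x_0$ to $w$. For $1 \leq j \leq n-1$ the vertex $w_{j-1}$ is opposite $x_{n+j-1}$, so we can put
\[ c_j = \proj_{x_{n+j-1}}(w_j), \quad \text{and then} \quad w_j = \proj_{w_{j-1}}(c_j). \]
The map $w \mapsto c_j$ is $\sigma$-continuous and takes values in a fixed panel, so it is continuous from $\sigma$ to $\tau$. By induction on $j$ the same holds for $w \mapsto w_j$. For $j = n-1$ this says that the identity is continuous from $\sigma$ to $\tau$ on $O$. The sets $O$ cover $\Delta$, so $\sigma = \tau$.
\qed

\section{Proof of Main Result~\ref{thm:1}}

In this section $\sigma$ is a finite-dimensional compact connected topology on $\Delta$, and $\tau$ is an arbitrary compact topology. Topological notions refer to $\sigma$ unless $\tau$ is mentioned. Since the topology of the target of an isomorphism can be pulled back to $\Delta$, our task is to show that $\sigma = \tau$.

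Given a frame, define an intrinsic map $\mu : K \times K \times L \to K$ by
\[ \mu(x,x',t) = ((x'-x) \bullet t) + x. \]
By Lemma~\ref{lemma:ops} it satisfies
\begin{equation}\label{eq:mu}
\mu(x,x',0) = x, \qquad \mu(x,x',1) = x', \qquad \mu(x,x,t) = x.
\end{equation}
We iterate $\mu$ to interpolate between the corners of a cube. For a function $v : \{0,1\}^k \to K$ and $t \in L^k$ we define $M_k(v;t) \in K$ recursively. Let $M_0(v)$ be the only value of $v$, and let
\[ M_k(v;t) = \mu\big(M_{k-1}(v_0;t_1,\dots,t_{k-1}),\, M_{k-1}(v_1;t_1,\dots,t_{k-1}),\, t_k\big), \]
where $v_0$ and $v_1$ are the restrictions of $v$ to the faces on which the last coordinate is $0$, respectively $1$.

\begin{lemma}\label{lemma:cube}
The map $M_k$ is intrinsic in $v$ and $t$, and has the following properties.
\begin{itemize}
\item[(i)] If $v$ is constant with value $x$, then $M_k(v;t) = x$.
\item[(ii)] If $t_i \in \{0,1\}$, then $M_k(v;t) = M_{k-1}(v';t')$. Here $v'$ is the restriction of $v$ to the face on which the $i$-th coordinate equals $t_i$, and $t'$ is $t$ with $t_i$ omitted.
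\end{itemize}
\end{lemma}
\proof
Use~\eqref{eq:mu} and induction on $k$. In (ii) the case $i=k$ is immediate, and for $i<k$ one applies the induction hypothesis to the first two arguments of $\mu$.
\qed

A \emph{continuum} is a compact connected set with more than one element. The next proposition holds for all values of the parameters.

\begin{prop}\label{prop:cont}
If some panel contains a $\tau$-bounded continuum, then $\sigma = \tau$.
\end{prop}
\proof
Let $C$ be the continuum and $\overline{C}$ its $\tau$-closure. Choose a frame with $0,1 \in C$ and $\overline{C} \subset L$. We will cover a ball in $K$ by finitely many intrinsic images of a power of $C$.

Let $k = \dim \wK$ and $I = [0,1]$. By Theorem~\ref{thm:known} there is a map $h : (I^k,\partial I^k) \to (\wK,\infty)$ representing a non-zero element of $\pi_k(\wK,\infty)$. As the complement of each element of $\wK$ is contractible, every map homotopic to $h$ relative to $\partial I^k$ is surjective.

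Fix a metric $\rho$ on $\wK$ and an $r>0$ with $4r < \rho(0,\infty)$. Write $B_a$ for the closed ball of radius $a$ around $0$, so that $B_{4r}$ is a compact subset of $K$. Let $C^+$ be a compact neighbourhood of $C$ in $L$. By~\eqref{eq:mu} and compactness there is an $\varepsilon \in (0,r)$ such that
\begin{equation}\label{eq:small}
\rho(\mu(x,x',t),x) < r \quad \text{if } x \in B_{3r},\ \rho(x,x') < \varepsilon \text{ and } t \in C^+.
\end{equation}

Subdivide $I^k$ into $N^k$ equal cubes, and let $\mathcal{Q}$ be the set of those which meet $h^{-1}(B_{3r})$. For $Q \in \mathcal{Q}$ let $v_Q$ be the restriction of $h$ to the corners of $Q$, regarded as a function on $\{0,1\}^k$. By Lemma~\ref{lemma:cube}(i) and compactness we can fix $N$ so large that for all $Q \in \mathcal{Q}$ we have $h(Q) \subset B_{4r}$ and
\begin{equation}\label{eq:close}
\rho(M_k(v_Q;t),h(s)) < \varepsilon \quad \text{for all } s \in Q \text{ and } t \in (C^+)^k.
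\end{equation}
For a subset $D$ of $L$ put
\[ Y(D) = \bigcup_{Q \in \mathcal{Q}} M_k(v_Q;D^k) \subset K. \]

We claim that $B_r \subset Y(\gamma(I))$ for every path $\gamma : I \to C^+$ from $0$ to $1$. On a cube $Q = \prod_i [a_i,a_i+1/N]$ of $\mathcal{Q}$ define
\[ g(s) = M_k\big(v_Q;\gamma(N(s_1-a_1)),\dots,\gamma(N(s_k-a_k))\big). \]
By Lemma~\ref{lemma:cube}(ii) these formulas agree on common faces. So $g$ is a continuous map from the union of the cubes in $\mathcal{Q}$ to $Y(\gamma(I))$, and it is $\varepsilon$-close to $h$ by~\eqref{eq:close}. Choose a continuous function $\lambda : I^k \to I$ with $\lambda(s) = 1$ if $\rho(h(s),0) \leq 2r$ and $\lambda(s) = 0$ if $\rho(h(s),0) \geq 3r$. For $u \in I$ put
\[ h_u(s) = \begin{cases}
\mu\big(h(s),g(s),\gamma(u\lambda(s))\big) & \text{if } \rho(h(s),0) \leq 3r, \\
h(s) & \text{if } \rho(h(s),0) \geq 3r.
\end{cases} \]
This is a homotopy relative to $\partial I^k$ with $h_0 = h$, so $h_1$ is surjective. By~\eqref{eq:small} we have $\rho(h_1(s),h(s)) < r$ for all $s$. If $h_1(s) \in B_r$, it follows that $h(s) \in B_{2r}$, so $\lambda(s)=1$ and $h_1(s) = g(s)$. This proves the claim.

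The panel $\wL$ is locally path connected and $C$ is connected. Hence $\gamma$ can be chosen in an arbitrarily small neighbourhood of $C$. The finite family of functions $v_Q$ does not depend on $\gamma$, so by compactness $B_r \subset Y(C)$.

The maps $M_k$ are also $\tau$-continuous, so $Y(\overline{C})$ is a $\tau$-compact subset of $K$. It contains $B_r$, which is therefore $\tau$-bounded. Now apply Lemma~\ref{lemma:crit} to the interior of $B_r$.
\qed

It remains to find a $\tau$-bounded continuum. By Theorem~\ref{thm:known}(ii), the hypothesis of Main Result~\ref{thm:1} means that $m \neq m'$ or $m = m' = 1$.

Suppose first that $m \neq m'$. Choose a frame with $\dim \wL > \dim \wK$, and consider the map $p : \wL \to \wK$. A continuous map between compact metric spaces whose fibres have dimension at most $0$ cannot lower dimension (\cite[Thm.~VI~7]{HW}). So some fibre $F$ of $p$ has positive dimension. Being compact, $F$ is then not totally disconnected, so it contains a continuum. On the other hand $F$ is $\tau$-closed because $p$ is intrinsic, and $F \neq \wL$ because $p$ is not constant. Hence this continuum is $\tau$-bounded.

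Suppose next that $m = m' = 1$, so that $\wK$ is a circle. The intrinsic map
\[ q : \wL \to \wK, \quad y \mapsto (1 \bullet y) \bullet y \]
is defined everywhere, with $q(0) = 0$ and $q(\infty) = \infty$. For $y \neq 0,\infty$ the homeomorphism $R_y$ preserves or interchanges the two arcs of $\wK \setminus \{0,\infty\}$. So $q(y) = R_y^2(1)$ lies on the same arc as $1$. Thus $q(\wL)$ is a continuum and a proper subset of $\wK$. It is also $\tau$-compact, and hence $\tau$-bounded.

In both cases Proposition~\ref{prop:cont} yields $\sigma = \tau$, which proves Main Result~\ref{thm:1}.

\begin{rem}\label{rem:left}
Let $\Delta$ have parameters $(2,2)$, $(4,4)$ or $(8,8)$, and suppose that it carries a second compact topology. Then every non-constant intrinsic map between two panels is surjective and has totally disconnected fibres, and every non-trivial projectivity of a panel has a totally disconnected set of fixed elements. This follows from Proposition~\ref{prop:cont}, since the images, fibres and fixed sets in question are closed for both topologies.
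\end{rem}

\section{Proof of Main Result~\ref{thm:2}}

We may assume that $\Delta$ is infinite. In the absence of continua, the following proposition takes the place of Proposition~\ref{prop:cont}.

\begin{prop}\label{prop:chain}
Suppose that some panel of $\Delta$ has an intrinsic self-map $\psi$ which fixes two distinct elements and is not surjective. Then $\Delta$ carries at most one compact topology.
\end{prop}
\proof
Suppose that $\sigma$ and $\tau$ are distinct compact topologies. Choose a frame such that $\psi$ is a self-map of $\wK$ whose image $E$ does not contain $\infty$. By Lemma~\ref{lemma:crit}, every non-empty $\sigma$-open subset of $\wL$ is $\tau$-dense.

Let $a,b \in E$ be distinct fixed elements of $\psi$, and let $A$ and $B$ be $\sigma$-open neighbourhoods of $a$ and $b$ in $\wK$ with disjoint $\sigma$-closures. Fix a metric for $\tau$. We construct $y_1,y_2,\ldots \in L \setminus \{0\}$ such that the intrinsic maps
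\[ \Psi_k = R_{y_1} \psi R_{y_2} \psi \cdots R_{y_k} \psi \]
satisfy $\Psi_k(a) \in A$ and $\Psi_k(b) \in B$, and such that $\Psi_k(\wK)$ has $\tau$-diameter less than $1/k$.

Let $\Psi_0$ be the identity, and suppose that $\Psi_{k-1}$ has been found. The set
\[ U = \{ y \in L \setminus \{0\} \mid \Psi_{k-1}(a \bullet y) \in A \text{ and } \Psi_{k-1}(b \bullet y) \in B \} \]
is $\sigma$-open and contains $1$. The set $E$ is a $\tau$-compact subset of $K$ with $E \bullet 0 = \{0\}$. So there is a $\tau$-neighbourhood $V$ of $0$ in $L$ such that $\Psi_{k-1}(E \bullet V)$ has $\tau$-diameter less than $1/k$. As $U$ is $\tau$-dense, we can pick $y_k \in U \cap V$, and this element has the required properties.

The sets $\Psi_k(\wK)$ form a decreasing sequence, they are compact for $\sigma$, and each of them meets both $A$ and $B$. Their intersection therefore meets the $\sigma$-closures of both $A$ and $B$, so it has at least two elements. But its $\tau$-diameter is zero, a contradiction.
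\qed

Now let $x \mapsto \bar{x}$ be an epimorphism from $\Delta$ onto a finite polygon $\bar\Delta$. By Lemma~\ref{lemma:epi} we can choose a frame of $\Delta$ which maps onto a frame of $\bar\Delta$. Let $N$ be the order of the symmetric group of the finite panel $\bar\Delta(\bar{x}_0)$. For $y \in \wL$ put $r_0(y) = 1$ and $r_{j+1}(y) = r_j(y) \bullet y$, and define
\[ q(y) = (r_N(y) - 1) \bullet y. \]
By Lemma~\ref{lemma:ops} this formula is meaningful for every $y \in \wL$. So $q : \wL \to \wK$ is intrinsic, with $q(0) = 0$ and $q(\infty) = \infty$.

The same formula defines an intrinsic map $\bar{q}$ in $\bar\Delta$. Applying Lemma~\ref{lemma:epi} to each projection in the formula shows that $q(y)$ is mapped to $\bar{q}(\bar{y})$. For $\bar{y} \neq 0,\infty$ the permutation $R_{\bar{y}}^N$ is trivial, whence
\[ \bar{q}(\bar{y}) = (1-1) \bullet \bar{y} = 0. \]
Thus $\bar{q}$ only takes the values $0$ and $\infty$, and consequently $q$ omits the value $1$.

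The intrinsic self-map $\psi = q \circ p'$ of $\wK$ fixes $0$ and $\infty$ and is not surjective. By Proposition~\ref{prop:chain}, the given topology of $\Delta$ coincides with the pullback of any compact topology under any isomorphism. This proves Main Result~\ref{thm:2}.

\end{document}
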